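\documentclass[11pt]{article}

\usepackage{amsfonts, amsmath, amssymb, amsthm, hyperref}
\usepackage[margin=2.3cm]{geometry}

\title{Determination of elliptic curves by their adjoint $p$-adic $L$-functions via the three lines theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\numberwithin{equation}{section}

\begin{document}
\maketitle

\begin{abstract}
Let $p$ be an odd prime. Nastasescu proved that an elliptic curve over $\Q$ which is semistable at $p$ can be recovered, up to isogeny and quadratic twist, from the values of its adjoint $p$-adic $L$-function at infinitely many integers. We give a short proof. The average of twisted $L$-values on which the result rests is evaluated by one application of Hadamard's three lines theorem, with no approximate functional equation and no exponential sums.
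\end{abstract}

\section{Introduction}

The purpose of this paper is to give a simple proof of the following theorem of Nastasescu \cite[Theorem 1]{Nas} on the $p$-adic $L$-function $L_p(\Sym^2 E,s)$, $s\in\Z_p$, attached to the symmetric square of an elliptic curve.

\begin{thm}\label{main}
Let $p$ be an odd prime, and let $E$ and $E'$ be elliptic curves over $\Q$, both semistable at $p$. Assume that there are a constant $C\in\overline{\Q}$ and an infinite set $Y$ of integers such that
\begin{equation}\label{hyp}
L_p(\Sym^2E,n)=C\,L_p(\Sym^2E',n)\qquad\text{for every } n\in Y.
\end{equation}
Then $E'$ is isogenous over $\Q$ to a quadratic twist $E_D$ of $E$. If moreover both conductors are square free, then $E$ and $E'$ are isogenous over $\Q$.
\end{thm}

In \cite{Nas} the elements of $Y$ are taken prime to $p$; this restriction will play no role.

For $a\geq2$, let $X_a$ be the set of primitive Dirichlet characters of conductor $p^a$ and $p$-power order. At $\chi\in X_a$, the $p$-adic $L$-function interpolates the complex value $L(\Sym^2E,\chi,2)$. In Section 5 this reduces Theorem \ref{main} to the following statement, which is proved in Section 4.

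\begin{thm}\label{complex}
Let $p$, $E$ and $E'$ be as in the first sentence of Theorem \ref{main}. Assume that for infinitely many $a$ there is a number $c_a\in\C$ such that
\begin{equation}\label{hypcomplex}
L(\Sym^2E,\chi,2)=c_a\,L(\Sym^2E',\chi,2)\qquad\text{for every }\chi\in X_a.
\end{equation}
Then the conclusions of Theorem \ref{main} hold.
\end{thm}

Write $L(\Sym^2E,s+1)=\sum_{n\geq1}b_E(n)n^{-s}$. In Section 3 we recover the coefficients $b_E(m)$ by averaging.

\begin{thm}\label{average}
Let $E$ be an elliptic curve over $\Q$ which is semistable at the odd prime $p$. For every positive integer $m$ prime to $p$,
\[
\lim_{a\to\infty}\ \frac{1}{|X_a|}\sum_{\chi\in X_a}\overline{\chi}(m)\,L(\Sym^2E,\chi,2)=\frac{b_E(m)}{m}.
\]
\end{thm}

The plan of passing from $p$-adic to complex values and then averaging over $X_a$ is due to Luo and Ramakrishnan \cite{LuoRam}, who treated the standard $L$-function of a newform. Such averages go back to Rohrlich \cite{Roh}. Nastasescu carried out the plan for $\GL(3)$, and Theorem \ref{average} is a case of \cite[Theorem 4]{Nas}. Her proof inserts an approximate functional equation and estimates the two resulting sums, using bounds for hyper-Kloosterman sums or Poisson summation for the dual one. She then identifies the curve through the strong multiplicity one theorem of Jacquet and Shalika \cite{JS} and Ramakrishnan's multiplicity one theorem for $\mathrm{SL}(2)$ \cite{Ram1}. Her method also gives results on $\GL(n)$ and at points inside the critical strip. These are not needed for Theorem \ref{main}, and we do not reprove them.

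Our proof exploits the fact that the point in question lies on the boundary of the half-plane of absolute convergence. We regard the error in Theorem \ref{average} as a holomorphic function of $s$. On a line just to the right of the point, orthogonality of characters saves a power of the conductor, and the exponent does not depend on how close the line is. On a line to the left, the functional equation, taken in absolute value, loses only a fixed power. By convexity the saving prevails at the point itself. This is the classical Phragm\'en--Lindel\"of argument, applied to the error term instead of to a single $L$-function. It uses no cancellation among Gauss sums or root numbers.

In place of the two multiplicity one theorems we use Chebotarev's theorem and a few lines of linear algebra (Lemma \ref{twist}). The statement of that lemma is known; see Ramakrishnan \cite{Ram2}. We prove it by the standard polar decomposition argument, which covers curves with and without complex multiplication at once.

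\section{Preliminaries}

Throughout, $p$ is an odd prime, and we fix embeddings of $\overline{\Q}$ into $\C$ and $\C_p$.

Let $E/\Q$ be an elliptic curve with rational Tate module $V_\ell(E)$. The function $L(\Sym^2E,s)=\prod_rP_r(r^{-s})^{-1}$ is the $L$-function of the symmetric square of the dual of $V_\ell(E)$. Each $P_r$ is a polynomial of degree at most $3$ with constant term $1$, whose inverse roots have absolute value at most $r$ (see \cite[\S1]{CS}). Hence $b_E(1)=1$ and
\begin{equation}\label{coeff}
|b_E(n)|\leq d_3(n)\ll_\epsilon n^\epsilon ,
\end{equation}
where $\sum d_3(n)n^{-s}=\zeta(s)^3$. If $E$ has good reduction at $r$, with Frobenius eigenvalues $\alpha_r$ and $\beta_r$, then $P_r(X)=(1-\alpha_r^2X)(1-rX)(1-\beta_r^2X)$ and $\alpha_r\beta_r=r$, so
\begin{equation}\label{trace}
b_E(r)=\alpha_r/\beta_r+1+\beta_r/\alpha_r .
\end{equation}

Now let $E$ be semistable at $p$ and let $\chi\in X_a$. Note that $\chi$ is even, since it has odd order. Inertia at $p$ acts unipotently on the symmetric square, and wild inertia acts trivially. The twist by $\chi$ therefore has Euler factor $1$ and conductor exponent $3a$ at $p$, while $\chi$ is unramified at all other primes. Thus the twist has conductor $Mp^{3a}$ with $M$ independent of $\chi$ and $a$, and
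\[
L(\Sym^2E,\chi,s+1)=\sum_{n\geq1}\frac{b_E(n)\chi(n)}{n^s}\qquad(\re s>1).
\]
Put
\[
\gamma(s)=(2\pi)^{-s}\pi^{-s/2}\,\Gamma(s+1)\,\Gamma\Bigl(\frac{s+1}{2}\Bigr),\qquad
\Lambda(\chi,s)=\gamma(s)\,L(\Sym^2E,\chi,s+1).
\]
For $\re s>-1$ the function $\gamma$ is holomorphic, and Euler's integral gives $|\gamma(s)|\leq\gamma(\re s)$. We use the following standard analytic properties.

\begin{thm*}[Functional equation]
For $\chi\in X_a$, the function $\Lambda(\chi,s)$ is entire and bounded in vertical strips, and
\begin{equation}\label{fe}
\Lambda(\chi,s)=W(\chi)\,(Mp^{3a})^{1/2-s}\,\Lambda(\overline{\chi},1-s),\qquad |W(\chi)|=1 .
\end{equation}
\end{thm*}

If $E$ has no complex multiplication, this follows from the modularity of $E$ \cite{BCDT}, the lift of Gelbart and Jacquet \cite[Theorem 9.3]{GJ}, and \cite[Theorem 13.8]{GoJ}; the local factors agree with the $\ell$-adic ones by \cite{Car} (compare \cite[\S2]{CS}). If $E$ has complex multiplication by $K$, with unitary Hecke character $\eta$, then
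\[
L(\Sym^2E,\chi,s+1)=L\bigl(\eta^2\cdot(\chi\circ N_{K/\Q}),s\bigr)\,L(\varepsilon_K\chi,s),
\]
where $\varepsilon_K$ is the quadratic character of $K$, and the theorem is Hecke's. Neither factor has a pole, because $\eta^2$ has nontrivial infinity type and $\varepsilon_K\chi$ is odd.

Next we record the orthogonality relation. The characters of $p$-power order modulo $p^a$ are the characters of the quotient of $(\Z/p^a\Z)^\times$ by its $(p-1)$-torsion. For $p\nmid m$, the sum of $\overline{\chi}(m)\chi(n)$ over all of them is therefore zero unless $n^{p-1}\equiv m^{p-1}\pmod{p^a}$. The set $X_a$ is obtained by removing those that are defined modulo $p^{a-1}$. Consequently
\begin{equation}\label{orth}
\sum_{\chi\in X_a}\overline{\chi}(m)\chi(n)=0\qquad\text{unless}\qquad n^{p-1}\equiv m^{p-1}\pmod{p^{a-1}}.
\end{equation}

Finally, we recall Hadamard's theorem \cite[Theorem 12.8]{Rud}.

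\begin{thm*}[Three lines]
Let $F$ be holomorphic and bounded on the strip $\sigma_0\leq\re s\leq\sigma_1$. If $|F|\leq A_0$ on the left edge and $|F|\leq A_1$ on the right edge, then $|F(\theta\sigma_0+(1-\theta)\sigma_1)|\leq A_0^{\theta}A_1^{1-\theta}$ for $0<\theta<1$.
\end{thm*}

\section{Averages of $p$-power twists}

\begin{proof}[Proof of Theorem \ref{average}]
Put $q=p^{a-1}$ and $\delta=1/(4p)$, and take $a$ so large that $q>m^{p-1}$. Implied constants may depend on $E$, $p$ and $m$, but not on $a$ or $s$. The function
\[
F_a(s)=\frac{1}{|X_a|}\sum_{\chi\in X_a}\overline{\chi}(m)\,\Lambda(\chi,s)\;-\;\gamma(s)\,\frac{b_E(m)}{m^s}
\]
is holomorphic and bounded on the strip $-\frac12\leq\re s\leq1+\delta$. Since $\gamma(1)\neq0$, we must show that $F_a(1)\to0$.

On the left edge, \eqref{fe} and \eqref{coeff} give
\[
|\Lambda(\chi,s)|=Mp^{3a}\,|\Lambda(\overline{\chi},1-s)|\leq Mp^{3a}\,\gamma(3/2)\,\zeta(3/2)^3 .
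\]
Hence
\begin{equation}\label{left}
F_a(s)\ll q^3\qquad(\re s=-\tfrac12).
\end{equation}

On the right edge we expand $\Lambda(\chi,s)/\gamma(s)$ as a Dirichlet series. The term $n=m$ cancels the subtracted term. By \eqref{orth}, the only other terms that survive the average are those with $n$ in
\[
\mathcal{N}=\{n\geq1:\ n\neq m,\ \ n^{p-1}\equiv m^{p-1}\ (\mathrm{mod}\ q)\}.
\]
This set lies in $p-1$ residue classes modulo $q$. As $m^{p-1}<q$, every $n\in\mathcal{N}$ satisfies $n^{p-1}>q$. So in each class the least element of $\mathcal{N}$ exceeds $q^{1/p}$, and the following ones exceed $q,2q,3q,\dots$ in turn. Using \eqref{coeff} with $\epsilon=\delta/2$, we obtain
\begin{equation}\label{right}
F_a(s)\ll\sum_{n\in\mathcal{N}}n^{-1-\delta/2}\leq(p-1)\Bigl(q^{-1/p}+\frac{\zeta(1+\delta/2)}{q}\Bigr)\ll q^{-1/p}\qquad(\re s=1+\delta).
\end{equation}

We have $1=\theta\cdot(-\frac12)+(1-\theta)(1+\delta)$ with $\theta=1/(6p+1)$. By \eqref{left}, \eqref{right} and the three lines theorem,
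\[
F_a(1)\ll q^{3\theta-(1-\theta)/p}=q^{-3/(6p+1)},
\]
which tends to $0$ as $a\to\infty$.
\end{proof}

\section{Determination of elliptic curves by complex $L$-values}

Let $k$ be an algebraically closed field of characteristic $0$. Equip the space $\mathfrak{sl}_2(k)$ of trace zero matrices with the nondegenerate form $\tr(xy)$. Conjugation defines a homomorphism $\Ad:\GL_2(k)\to\SO(\mathfrak{sl}_2(k))$, which is surjective and has the scalars as its kernel.

\begin{lem}\label{twist}
Let $G$ be a group, and let $\rho,\rho':G\to\GL_2(k)$ be homomorphisms with $\det\rho=\det\rho'$ and $\Ad\rho\cong\Ad\rho'$. Then there are $h\in\GL_2(k)$ and a character $\nu:G\to\{\pm1\}$ such that $\rho'(g)=\nu(g)\,h\rho(g)h^{-1}$ for all $g\in G$.
\end{lem}

\begin{proof}
Let $T$ be an isomorphism from $\Ad\rho$ to $\Ad\rho'$, and let $T^*$ be its adjoint for the trace form. Both representations are orthogonal, so $T^*$ intertwines them in the opposite direction, and $T^*T$ commutes with $\Ad\rho(G)$. Being invertible, $T^*T$ has a square root $S$ which is a polynomial in $T^*T$: interpolate a Taylor expansion of $\sqrt{x}$ at each eigenvalue. Then $S$ is self-adjoint and commutes with $\Ad\rho(G)$. Hence $U=TS^{-1}$ is again an isomorphism from $\Ad\rho$ to $\Ad\rho'$, and $U^*U=1$.

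Since the dimension is odd, one of $\pm U$ has determinant $1$, and so equals $\Ad h$ for some $h$. Thus $\Ad\rho'(g)=\Ad(h\rho(g)h^{-1})$, that is, $\rho'(g)=\nu(g)\,h\rho(g)h^{-1}$ with a scalar $\nu(g)$. Clearly $\nu$ is a character, and taking determinants gives $\nu^2=1$.
\end{proof}

We also use the theorems of Faltings \cite{Fal}: the Galois module $V_\ell(E)$ is semisimple, and its isomorphism class determines $E$ up to isogeny over $\Q$.

\begin{proof}[Proof of Theorem \ref{complex}]
Multiply \eqref{hypcomplex} by $\overline{\chi}(m)$, average over $X_a$, and let $a\to\infty$ through the values for which \eqref{hypcomplex} holds. Theorem \ref{average} with $m=1$ shows that $c_a\to1$. Theorem \ref{average} with general $m$ then shows that $b_E(m)=b_{E'}(m)$ whenever $p\nmid m$.

Fix a prime $\ell$, and let $\rho$ and $\rho'$ be the representations of $\mathrm{Gal}(\overline{\Q}/\Q)$ on $V_\ell(E)$ and $V_\ell(E')$, with scalars extended to $\overline{\Q}_\ell$. Both determinants are the cyclotomic character. By \eqref{trace}, $\Ad\rho$ and $\Ad\rho'$ have the same trace at the Frobenius elements of almost all primes, hence everywhere by Chebotarev's theorem. They are semisimple, because in characteristic $0$ a tensor product of finite-dimensional semisimple representations is semisimple. So they are isomorphic, and Lemma \ref{twist} gives $\rho'\cong\rho\otimes\nu$ with $\nu^2=1$.

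The formula in the lemma shows that $\nu$ is continuous, so it is the character of a field $\Q(\sqrt{D})$, possibly with $D=1$. The semisimple modules $V_\ell(E')$ and $V_\ell(E_D)=V_\ell(E)\otimes\nu$ have the same character and are therefore isomorphic. Hence $E'$ is isogenous to $E_D$ over $\Q$.

It follows that $V_\ell(E')\cong V_\ell(E)\otimes\nu$ for every $\ell$. Suppose that both conductors are square free. Given a prime $r$, choose $\ell\neq r$. Inertia at $r$ acts unipotently on both $V_\ell(E)$ and $V_\ell(E')$, so $\nu$ is unramified at $r$. Every quadratic field is ramified at some prime, so $\nu=1$ and $E'$ is isogenous to $E$.
\end{proof}

\section{Adjoint $p$-adic $L$-functions}

Let $E$ be semistable at $p$. As in \cite[\S6]{Nas}, its adjoint $p$-adic $L$-function is the Mellin transform of the distribution on $\Z_p^\times$ of D\k{a}browski and Delbourgo \cite{DD}. Only two of its defining properties are needed.

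First, it is analytic (see \cite{Vis}). That is, there is a power series $\mathcal{L}_E(T)\in\C_p[[T]]$, convergent for $|T|_p<1$, such that the value of the $p$-adic $L$-function at a continuous character $\psi$ of $\Z_p^\times/\mu_{p-1}\cong1+p\Z_p$ is $\mathcal{L}_E(\psi(1+p)-1)$. In particular,
\[
L_p(\Sym^2E,s)=\mathcal{L}_E\bigl((1+p)^s-1\bigr)\qquad(s\in\Z_p).
\]

Second, for $\chi\in X_a$ it satisfies the interpolation formula
\begin{equation}\label{interp}
\mathcal{L}_E\bigl(\chi(1+p)-1\bigr)=\alpha_E^{-2a}\,\tau(\overline{\chi})^2\,p^a\,\frac{L(\Sym^2E,\chi,2)}{\Omega_E},
\end{equation}
whose right side is an algebraic number. Here $\tau(\overline{\chi})\neq0$ is the Gauss sum and $\Omega_E\in\C^\times$ is a period. The number $\alpha_E\neq0$ is an eigenvalue of Frobenius at $p$ if the reduction is good, and $\alpha_E=1$ if it is multiplicative.

\begin{proof}[Proof of Theorem \ref{main}]
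By Strassman's theorem \cite[Chapter 4]{Cas}, a nonzero power series which converges on a closed $p$-adic disc has only finitely many zeros there. By \eqref{hyp}, the series $\mathcal{L}_E-C\mathcal{L}_{E'}$ vanishes at the infinitely many distinct points $(1+p)^n-1$, $n\in Y$, of the disc $|T|_p\leq1/p$. Hence $\mathcal{L}_E=C\mathcal{L}_{E'}$.

Evaluate this identity at $\chi(1+p)-1$ for $\chi\in X_a$. By \eqref{interp} we get an equality of algebraic numbers, which we may read in $\C$. After cancelling $\tau(\overline{\chi})^2p^a$, it becomes \eqref{hypcomplex} with
\[
c_a=C\,\frac{\Omega_E}{\Omega_{E'}}\Bigl(\frac{\alpha_E}{\alpha_{E'}}\Bigr)^{2a}.
\]
Theorem \ref{complex} completes the proof.
\end{proof}

\begin{remark}
Some constructions interpolate an imprimitive $L$-function, obtained by multiplying $L(\Sym^2E,\chi,s)$ by finitely many factors $Q_r(\chi(r)r^{-s})$, where $Q_r$ is a fixed polynomial with constant term $1$. The proof applies to these as well. The extra factors are bounded on our strip uniformly in $\chi$, the coefficients remain $O(n^\epsilon)$, and \eqref{trace} still holds for almost all $r$.
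\end{remark}

\end{document}
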